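\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{framed}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\one}{\mathbf{1}}

\title{Complexity of Scarf's Lemma on Interval Matrices\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scarf's lemma takes a polytope, together with a ranking of the variables for each constraint, and guarantees a point that is stable for these rankings. Kintali proved that finding such a point (\textsc{Scarf}) is \textbf{PPAD}-complete, and Cs\'aji recently extended this to network matrices with capacities at most nine. The case of interval matrices remained open. We prove that \textsc{Scarf} is \textbf{PPAD}-complete on one explicit sequence of polytopes. The constraint matrix is the $(2n-1)\times n$ band matrix whose columns are the intervals of length $n$, and a row with $r$ ones has capacity $\lceil 4r/3\rceil$. Only the rankings depend on the instance. It follows that stable $b$-matching in subpath hypergraphs is \textbf{PPAD}-complete, which settles a case left open by Bir\'o, Cs\'aji and Schlotter. We also lower the capacity bound for network matrices from nine to two, where capacity one is known to be tractable. Finally, we show that finding a kernel in a clique-acyclic superorientation of a perfect graph is in \textbf{PPAD}, with no restriction on its cliques. \\

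\noindent\textbf{Keywords}: interval matrices, kernels in perfect graphs, network matrices, PPAD-completeness, Scarf's lemma, stable $b$-matchings, university dual admission.
\end{abstract}

\section{Introduction}

Gale and Shapley \cite{gs} showed in 1962 that a two-sided market has a stable matching, and that one can be found quickly. When a contract may involve more than two parties, existence is usually derived from Scarf's lemma \cite{scarf}, which supplies a stable point of a polytope but no fast algorithm. Fractional stable matchings in hypergraphs \cite{af} and fractional kernels in digraphs \cite{ah} are obtained in this way. If the polytope is integral, the lemma gives integral solutions, and one may hope that a simple enough polytope also makes them easy to find. We show that the problem stays hard when the contracts are intervals of a line, even if the polytope is fixed in advance.

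\subsection{Scarf's Lemma}

We write $[n]=\{1,\dots,n\}$, $I$ for an identity matrix and $\one$ for an all-ones vector.

\begin{theorem}[Scarf \cite{scarf}]\label{thm:scarf}
Let $B=[\,I\mid A\,]$ and $C$ be real $m\times(m+n)$ matrices with $n\geq1$, and let $b\in\mathbb{R}^m_+$. Assume that $\{\alpha\geq0: B\alpha=b\}$ is bounded, and that $c_{ii}\leq c_{ik}\leq c_{ij}$ for all distinct $i,j\leq m$ and all $k>m$. Then there are a set $J$ of $m$ columns and a vector $\alpha\geq 0$ such that
\begin{itemize}
\item $B\alpha=b$ and $\alpha$ vanishes outside $J$, and
\item each column $k$ has a row $i$ with $c_{ik}\leq\min_{j\in J}c_{ij}$.
\end{itemize}
\end{theorem}

\begin{framed}
\noindent\textsc{Scarf} : Given rational $B,b,C$ as in Theorem \ref{thm:scarf}, find such a pair $(J,\alpha)$.
\end{framed}

A $0/1$ matrix is an \emph{interval matrix} if the ones in each column are consecutive. It is a \emph{network matrix} if its rows can be identified with the arcs of an oriented tree so that each column is a directed path. Interval matrices are the case where the tree is itself a directed path. Network matrices are totally unimodular \cite{schrijver}.

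Let $T_n$ be the $(2n-1)\times n$ interval matrix whose $j$-th column has its ones in rows $j,\dots,j+n-1$. Let $b^{(n)}=\lceil\frac43T_n\one\rceil$, rounded coordinatewise. For example,
\[
T_3=\begin{pmatrix}1&0&0\\1&1&0\\1&1&1\\0&1&1\\0&0&1\end{pmatrix},
\qquad
b^{(3)}=\begin{pmatrix}2\\3\\4\\3\\2\end{pmatrix}.
\]

\begin{framed}
\noindent\textsc{Band Scarf} : Given $C$, solve \textsc{Scarf} for $B=[\,I\mid T_n\,]$ and $b=b^{(n)}$.
\end{framed}

\subsection{PPAD}

A search problem $\mathcal S$ \emph{reduces} to a search problem $\mathcal T$, written $\mathcal S\leq_P\mathcal T$, if in polynomial time we can turn an instance of $\mathcal S$ into an instance of $\mathcal T$, and any solution of the latter into a solution of the former. Papadimitriou's class \textbf{PPAD} \cite{papa} consists of the total search problems that reduce to the following one.

\begin{framed}
\noindent\textsc{End Of The Line} : Successor and predecessor circuits describe a digraph on $\{0,1\}^n$ with all in-degrees and out-degrees at most one, in which a path starts at $0^n$. Find another end of a path.
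\end{framed}

Our hardness proofs start from a problem of Deligkas, Fearnley, Hollender and Melissourgos. A \emph{circuit} consists of nodes and gates, and may have cycles. Each gate involves three distinct nodes $(u,v,w)$, and each node is an output of exactly one gate. An assignment $\val$ gives each node a value in $\{0,1,\bot\}$. The values $0$ and $1$ are \emph{pure}. There are two kinds of gates.
\begin{itemize}
\item A \textsc{nor} gate has inputs $u,v$ and output $w$. It requires $\val(w)=1$ if both inputs are $0$, and $\val(w)=0$ if some input is $1$.
\item A \textsc{purify} gate has input $u$ and outputs $v,w$. It requires that some output is pure, and that both outputs equal $\val(u)$ if $\val(u)$ is pure.
\end{itemize}

\begin{framed}
\noindent\textsc{Pure-Circuit} : Given a circuit, find an assignment that satisfies all its gates.
\end{framed}

\begin{theorem}[Deligkas et al.\ \cite{dfhm}]\label{thm:pc}
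\textsc{Pure-Circuit} is PPAD-complete.
\end{theorem}

\subsection{Related Work and Our Contributions}

Kintali \cite{kintali} proved that \textsc{Scarf} is PPAD-complete. Kintali, Poplawski, Rajaraman, Sundaram and Teng \cite{kprst} gave a fuller treatment, which also covers fractional stable matchings in hypergraphs. Ishizuka and Kamiyama \cite{ik} and Cs\'aji \cite{csaji22} showed that the latter problem stays hard for small degrees and small hyperedges.

Later work turned to integral polytopes. For unit capacities, Chandrasekaran, Faenza, He and Sethuraman \cite{cfhs} showed that Scarf's algorithm can be run in polynomial time on arborescence hypergraphs, whose incidence matrices include the interval matrices. Chandrasekaran and Kalathur \cite{ck} gave a polynomial algorithm for all network matrices, again with unit capacities. For general capacities, Bir\'o, Cs\'aji and Schlotter \cite{bcs} gave polynomial algorithms for stable $b$-matching on laminar families and on intervals of bounded length. They left two cases open: arbitrary intervals, which they call \emph{subpath hypergraphs}, and the University Dual Admission problem, whose matrix is a network matrix.

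The closest work to ours is a recent paper of Cs\'aji \cite{csaji26}. He proved PPAD-completeness for totally unimodular matrices with unit capacities, and for University Dual Admission with capacities at most nine. He deduced that finding a kernel in a clique-acyclic orientation of a perfect graph is PPAD-hard, and that it is PPAD-complete when the maximal cliques are listed. Pass-Lanneau, Igarashi and Meunier \cite{pim} had pointed out that membership in PPAD is not known for general perfect graphs (see also \cite[Open Problem 5.8]{dgmm}).

We prove three results.
\begin{enumerate}
\item \textbf{\textsc{Band Scarf} is PPAD-complete} (Corollary \ref{cor:main}). This is our main result. It takes hardness from network matrices down to interval matrices, and further to a single polytope in each dimension. It also settles the subpath case of \cite{bcs} (Theorem \ref{thm:subpath}). Unlike the instances of \cite{csaji26}, ours have long columns and capacities linear in $n$. Section \ref{sec:line} discusses how far this is necessary.
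\item \textbf{Capacity two suffices on network matrices} (Corollary \ref{cor:two}). University Dual Admission is PPAD-complete when universities have two seats and programs have one. In view of \cite{ck}, this is the exact threshold for stable $b$-matching on network matrices.
\item \textbf{Finding a kernel in a perfect graph is in PPAD} (Theorem \ref{thm:kernel}), even if there are exponentially many maximal cliques. Together with Cs\'aji's hardness result, this makes the general problem PPAD-complete.
\end{enumerate}

\section{Dominating Points and Kernels}

A \emph{preference system} $(A,b,\succ)$ consists of a $0/1$ matrix $A$ with no zero column, a positive integer \emph{capacity} $b_R$ for each row $R$, and a strict order $\succ_R$ on the columns that have a one in $R$. We regard a row as the set of these columns, and write $x(R)=\sum_{j\in R}x_j$.

A vector $x\geq0$ is \emph{feasible} if $x(R)\leq b_R$ for all $R$. A row is \emph{saturated} if equality holds. Row $R$ \emph{dominates} a column $j\in R$ if $R$ is saturated and $x_{j'}=0$ for every $j'\prec_R j$. A feasible $x$ is a \emph{dominating point} if every column is dominated by some row.

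\begin{framed}
\noindent\textsc{Dominating Point} : Given a preference system, find a dominating point.
\end{framed}

We write \textsc{Band Dominating Point} for the case $A=T_n$, $b=b^{(n)}$. A \emph{stable $b$-matching} is a feasible $0/1$ vector $x$ such that every column $j$ with $x_j=0$ is dominated. This is the usual notion for the hypergraph with incidence matrix $A$.

\subsection{A Kernel Problem}

We follow the conventions of \cite{ah,kintali}. Let $D$ be a digraph, in which opposite arcs are allowed, and let $G$ be its underlying graph. Cliques and independent sets refer to $G$. A \emph{kernel} is an independent set $S$ such that every vertex outside $S$ receives an arc from $S$. (Some authors reverse all arcs.) A directed cycle is \emph{proper} if none of its arcs has its opposite in $D$, and $D$ is \emph{clique-acyclic} if no clique contains a proper cycle.

A \emph{sink} of a clique $Q$ is a vertex of $Q$ that receives an arc from every other vertex of $Q$. In a nonempty clique with no sink, every vertex is left by an arc within the clique that has no opposite. Such a clique therefore contains a proper cycle.

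Boros and Gurvich \cite{bg} proved that $D$ has a kernel if it is clique-acyclic and $G$ is perfect. Perfection can be tested in polynomial time \cite{cclsv,crst}. We avoid a promise of clique-acyclicity by accepting a violation as an answer.

\begin{framed}
\noindent\textsc{Perfect Kernel} : Given a digraph whose underlying graph is perfect, find a kernel or a clique that contains a proper cycle.
\end{framed}

\subsection{Our Approach}

Section \ref{sec:member} contains the membership results. We show that \textsc{Band Dominating Point} $\leq_P$ \textsc{Band Scarf} $\leq_P$ \textsc{End Of The Line}, and that \textsc{Perfect Kernel} $\leq_P$ \textsc{End Of The Line}.

In Section \ref{sec:hard} we prove that \textsc{Pure-Circuit} $\leq_P$ \textsc{Band Dominating Point}. The difficulty is that all columns of $T_n$ share a row, so the gadgets cannot be kept apart. We force every gadget to have the same total weight at every dominating point. The capacities then carry no information between gadgets, and we wire the circuit through the rankings alone.

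Section \ref{sec:uda} treats network matrices with capacity two, and Section \ref{sec:related} collects the remaining consequences.

\section{Reductions to \textsc{End Of The Line}}\label{sec:member}

The first two lemmas are standard (see \cite{af,bcs,csaji26}). We include proofs because we need the matrix and the capacities to be preserved.

\begin{lemma}\label{lem:encode}
\textsc{Dominating Point} $\leq_P$ \textsc{Scarf}, by a reduction that sets $B=[\,I\mid A\,]$ and keeps $b$.
\end{lemma}
\begin{proof}
Let $A$ have rows $R_1,\dots,R_m$ and $n$ columns. Put $c_{ii}=0$, and $c_{ii'}=n+2$ for the other $i'\leq m$. If $j\in R_i$, let $c_{i,m+j}\in[n]$ be the position of $j$ in the order of $R_i$, counted from the worst. Otherwise put $c_{i,m+j}=n+1$. The hypotheses of Theorem \ref{thm:scarf} hold.

Let $(J,\alpha)$ be a solution and put $x_j=\alpha_{m+j}$. Then $x$ is feasible. Given $j$, choose $i$ with $c_{i,m+j}\leq\min_{k\in J}c_{ik}$. Since $c_{ii}=0<c_{i,m+j}$, we have $i\notin J$, so $R_i$ is saturated. Its capacity is positive, so some $j'\in R_i$ has $x_{j'}>0$. For every such $j'$ we have $c_{i,m+j}\leq c_{i,m+j'}\leq n$. Hence $j\in R_i$, and $R_i$ dominates $j$.
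\end{proof}

\begin{lemma}\label{lem:round}
If $A$ is totally unimodular, a dominating point can be turned into an integral dominating point in polynomial time.
\end{lemma}
\begin{proof}
Consider the face of the feasible polytope on which the zero coordinates of the given point stay zero and its saturated rows stay saturated. Every point of this face is dominating. Find a vertex of it by linear programming. The vertex is integral.
\end{proof}

\begin{corollary}\label{cor:member}
\textsc{Band Scarf} and \textsc{Dominating Point} are in PPAD. So is finding a stable $b$-matching when $A$ is totally unimodular.
\end{corollary}
\begin{proof}
\textsc{Scarf} is in PPAD \cite{kintali,kprst}. With Lemma \ref{lem:encode}, this gives the first statement. For the second, append the rows $x_j\leq1$, which keeps $A$ totally unimodular. An integral dominating point of the new system is a stable $b$-matching of the old one.
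\end{proof}

We now turn to kernels. The reduction to \textsc{Scarf} in \cite{ah} has a row for every maximal clique, so it may have exponential size. We start instead from the proof of the Boros--Gurvich theorem by Kir\'aly and Pap \cite{kp}, who label each clique by a sink and apply Sperner's lemma (see also \cite{dgmm}). Our addition is a way to produce the cliques on demand, so that each one is met by every nearly optimal independent set. We use two known results.

\begin{theorem}[Lov\'asz \cite{lovasz}; Gr\"otschel, Lov\'asz and Schrijver \cite{gls}]\label{thm:gls}
Replacing each vertex of a perfect graph by any number of pairwise nonadjacent copies gives a perfect graph. In a perfect graph one can find, in polynomial time, a maximum independent set and a partition of the vertices into that many cliques.
\end{theorem}

\begin{theorem}[Etessami and Yannakakis {\cite[Proposition 2.2]{ey}}]\label{thm:ey}
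Suppose each input determines a nonempty rational polytope $\Delta$, computable in polynomial time, and a map $F:\Delta\to\Delta$. Suppose $F$ can be evaluated exactly at rational points in polynomial time and has a polynomially bounded Lipschitz constant. Then finding $w\in\Delta$ with $\|F(w)-w\|_\infty\leq\varepsilon$, for a given rational $\varepsilon>0$, is in PPAD.
\end{theorem}

Let $G$ be a perfect graph with vertex set $V$, and let $n=|V|\geq1$. Call $a\in\mathbb Z_+^V$ \emph{admissible} if $n^3<a(V)\leq3n^3$. Let $\opt(a)$ be the largest value of $a(S)$ over independent sets $S$.

\begin{lemma}\label{lem:clique}
Given an admissible $a$, a deterministic polynomial-time algorithm finds an independent set of weight $\opt(a)$ and a nonempty clique $Q(a)$ such that
\begin{enumerate}
\item[(i)] $a_v>n$ for every $v\in Q(a)$, and
\item[(ii)] every independent set $S$ with $a(S)\geq\opt(a)-n$ meets $Q(a)$.
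\end{enumerate}
\end{lemma}
\begin{proof}
Replace each $v$ by $a_v$ nonadjacent copies. The new graph is perfect, has at most $3n^3$ vertices, and has independence number $\opt(a)$. Apply Theorem \ref{thm:gls} and project back to $G$. We obtain an independent set of weight $\opt(a)$, and a list of $\opt(a)$ cliques that covers each $v$ exactly $a_v$ times.

Compute a basic optimal solution of the following linear program, where $Q$ ranges over the listed cliques:
\[
\min\sum_Q y_Q\quad\text{subject to}\quad\sum_{Q\ni v}y_Q=a_v\ \ (v\in V),\qquad y\geq0 .
\]
It has at most $n$ nonzero entries, and $\sum_Qy_Q\leq\opt(a)$. Some vertex has $a_v>n^2$, so some clique through it has $y_Q>n$. Let $Q(a)$ be the first clique with $y_Q>n$. The equations give (i). If an independent set $S$ misses $Q(a)$, then
\[
a(S)=\sum_Qy_Q\,|Q\cap S|\leq\sum_{Q\neq Q(a)}y_Q<\opt(a)-n .
\]
This proves (ii).
\end{proof}

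\begin{theorem}\label{thm:kernel}
\textsc{Perfect Kernel} $\leq_P$ \textsc{End Of The Line}.
\end{theorem}
\begin{proof}
For an admissible $a$, let $\lambda(a)$ be the first sink of $Q(a)$, or the first vertex of $Q(a)$ if it has no sink. Let $\Delta=\{w\in\mathbb R_+^V:w(V)=2n^3\}$. For $w\in\Delta$ and $\theta\in[0,1)$, the coordinatewise rounding $\lfloor w+\theta\one\rfloor$ has sum strictly between $2n^3-n$ and $2n^3+n$, so it is admissible. Define
\[
\mu_v(w)=\text{the measure of }\{\theta\in[0,1):\lambda(\lfloor w+\theta\one\rfloor)=v\},
\qquad
F(w)_v=w_v+\frac1n-\mu_v(w).
\]

We check the hypotheses of Theorem \ref{thm:ey}. The numbers $\mu_v(w)$ sum to $1$, so $F$ preserves the coordinate sum. If $\mu_v(w)>0$, then Lemma \ref{lem:clique}(i) gives $\lfloor w_v+\theta\rfloor\geq2$ for some $\theta<1$, so $w_v>1\geq\mu_v(w)$. Hence $F$ maps $\Delta$ to itself. As a function of $\theta$, the rounding is constant on each of at most $n+1$ intervals, whose ends are read off from $w$. So $F$ can be evaluated exactly in polynomial time. The roundings of $w$ and $w'$ differ on a set of $\theta$ of measure at most $\|w-w'\|_1$. So $F$ is $(n+1)$-Lipschitz in the maximum norm.

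Now let $w\in\Delta$ satisfy $\|F(w)-w\|_\infty\leq 1/(2n)$. Then $\mu_v(w)>0$ for every $v$. Among the at most $n+1$ roundings of $w$ we can thus find, for each $v$, a vector $a^v$ with $\lambda(a^v)=v$. If some $Q(a^v)$ has no sink, we output it. Otherwise $v$ is a sink of $Q(a^v)$ for every $v$.

Put $a=\lfloor w\rfloor$ and compute an independent set $S$ with $a(S)=\opt(a)$. Since $a\leq a^v\leq a+\one$,
\[
a^v(S)\geq a(S)=\opt(a)\geq\opt(a^v)-n .
\]
By Lemma \ref{lem:clique}(ii), $S$ meets $Q(a^v)$. So every $v$ lies in $S$ or receives an arc from $S$, and $S$ is a kernel.
\end{proof}

\section{Proof of PPAD-completeness}\label{sec:hard}

In this section we reduce \textsc{Pure-Circuit} to \textsc{Band Dominating Point}. The rows of $T_n$ are exactly the nonempty prefixes and suffixes of the sequence $1,\dots,n$. The full row occurs once, and we count it as a prefix. Only the rankings are ours to choose.

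Two ideas in the construction also occur in the gadgets of \cite{csaji26}: an input is compared with a threshold by two nested constraints, and two outputs are placed in one ranking so that one of them is pure. \\

\noindent\textbf{Units and arcs} : Fix a circuit. Call its nodes and its gates \emph{units}, and let $k$ be their number. We join the units by signed arcs.
\begin{itemize}
\item A \textsc{nor} gate $g=(u,v,w)$ gives negative arcs $u\to g$ and $v\to g$, and a positive arc $g\to w$.
\item A \textsc{purify} gate $g=(u,v,w)$ gives positive arcs $u\to g$, $g\to v$ and $g\to w$.
\end{itemize}
Every arc joins a node and a gate, and exactly one arc enters each node. \\

\noindent\textbf{Columns} : Let $n=3k$. Each unit $t$ receives a \emph{block} of three consecutive columns: a \emph{signal} $s_t$, a \emph{probe} $p_t$ and a \emph{filler} $f_t$. The blocks of the nodes come first, each in the order $f,s,p$. The blocks of the gates follow, each in the order $p,s,f$:
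\[
\underbrace{(f\ s\ p)\ \cdots\ (f\ s\ p)}_{\text{nodes}}\ \ 
\underbrace{(p\ s\ f)\ \cdots\ (p\ s\ f)}_{\text{gates}} .
\]

\noindent\textbf{Rows} : A prefix is \emph{owned} by the unit whose block contains its last column. A proper suffix is owned by the unit whose block contains its first column. The \emph{local part} $L(R)$ of a row $R$ is its intersection with the block of its owner. The rest of $R$ is its \emph{foreign part}, which consists of $q(R)$ whole blocks. As $|L(R)|\in\{1,2,3\}$, the capacity of $R$ is
\begin{equation}\label{eq:cap}
b_R=\Big\lceil\frac{4\,(3q(R)+|L(R)|)}{3}\Big\rceil=4q(R)+|L(R)|+1 .
\end{equation}
The rows owned by a unit $t$ are listed below. There is one row of each of the first four kinds, and there are one or two of the last kind.
\begin{center}
\begin{tabular}{l|l|c|l}
row & local part & $|L(R)|+1$ & order on the local part\\ \hline
$R_t^+$ & $\{p_t\}$ & 2 & $p_t$\\
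$R_t^-$ & $\{p_t,s_t\}$ & 3 & $s_t\succ p_t$\\
$X_t$ & $\{f_t\}$ & 2 & $f_t$\\
$Y_t$ & $\{s_t,f_t\}$ & 3 & $f_t\succ s_t$\\
boundary rows & $\{p_t,s_t,f_t\}$ & 4 & $s_t\succ p_t\succ f_t$
\end{tabular}
\end{center}

\noindent\textbf{Rankings} : If $t$ is a node, then $R_t^+$ and $R_t^-$ are suffixes and contain the blocks of all gates. If $t$ is a gate, they are prefixes and contain the blocks of all nodes. So for every arc $t\to t'$, the column $s_{t'}$ lies in the foreign part of both rows. We call $s_{t'}$ a \emph{listener} of $R_t^+$ if the arc is positive, and a listener of $R_t^-$ if it is negative. There are no other listeners. Each row ranks its columns in three tiers, from best to worst:
\begin{enumerate}
\item its foreign columns other than its listeners, in any order;
\item its local columns, in the order given in the table;
\item its listeners, in any order.
\end{enumerate}

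The construction takes polynomial time. For the rest of the section, fix a dominating point $x$, which need not be integral. We write $x(j)$ for $x_j$.

\begin{lemma}\label{lem:local}
If a row $R$ is saturated, then $x(L(R))\geq|L(R)|+1$. No row dominates a column of its first tier.
\end{lemma}
\begin{proof}
The foreign part of $R$ is either empty or a row of $T_n$ with $3q(R)$ columns. In both cases its weight is at most $4q(R)$. The first statement now follows from (\ref{eq:cap}). In particular, a saturated row has a local column of positive weight, and this column ranks below the whole first tier.
\end{proof}

Hence $p_t$ and $f_t$ are dominated by rows owned by $t$. The signal $s_t$ is dominated by a row owned by $t$ or by a row of which it is a listener.

\begin{lemma}\label{lem:four}
Every block has weight exactly $4$.
\end{lemma}
\begin{proof}
The full row has capacity $4k$, so it is enough to show that the block of each unit $t$ has weight at least $4$. If a boundary row of $t$ is saturated, this follows from Lemma \ref{lem:local}. Suppose none is.

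Then $p_t$ is dominated by $R_t^+$ or $R_t^-$. In both cases Lemma \ref{lem:local} gives $x(p_t)+x(s_t)\geq2$. Likewise $f_t$ is dominated by $X_t$ or $Y_t$. In the first case $x(f_t)\geq2$. In the second case $x(s_t)=0$, because $Y_t$ ranks $s_t$ below $f_t$, and so $x(f_t)\geq3$. Adding the bounds gives the claim.
\end{proof}

\begin{lemma}\label{lem:signal}
The following hold for every unit $t$.
\begin{enumerate}
\item[(a)] If $x(s_t)=0$, then $R_t^-$ is unsaturated and every listener of $R_t^+$ has weight $0$.
\item[(b)] If $x(s_t)=2$, then $R_t^+$ is unsaturated and every listener of $R_t^-$ has weight $0$.
\item[(c)] If $s_t$ is dominated by no row of which it is a listener, then $x(s_t)=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:four}, the foreign part of each row $R$ has weight exactly $4q(R)$. So $x(L(R))\leq|L(R)|+1$, with equality exactly when $R$ is saturated. The rows $R_t^+$, $R_t^-$ and $Y_t$ give, in this order,
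\[
x(p_t)\leq2,\qquad x(p_t)+x(s_t)\leq3,\qquad x(s_t)+x(f_t)\leq3 .
\]
Since the block has weight $4$, it follows that $x(f_t)\geq1$ and $x(p_t)\geq1$. A boundary row of $t$ ranks $f_t$ below $p_t$ and $s_t$, so it dominates neither of them. The row $R_t^-$ ranks $p_t$ below $s_t$, so it does not dominate $s_t$. We conclude that $p_t$ is dominated by $R_t^+$ or $R_t^-$, and that $Y_t$ is the only row owned by $t$ that can dominate $s_t$.

(a) Here $x(p_t)+x(s_t)\leq2$, so $R_t^-$ is unsaturated and $R_t^+$ dominates $p_t$. The listeners of $R_t^+$ rank below $p_t$, so they have weight $0$.

(b) Here $x(p_t)\leq1$, so $R_t^+$ is unsaturated and $R_t^-$ dominates $p_t$. The listeners of $R_t^-$ rank below $p_t$, so they have weight $0$.

(c) Here $Y_t$ dominates $s_t$. Thus $x(s_t)+x(f_t)=3$ and $x(p_t)=1$. Then $R_t^+$ is unsaturated, so $R_t^-$ dominates $p_t$ and is saturated. This gives $x(s_t)=2$.
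\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Pure-Circuit} $\leq_P$ \textsc{Band Dominating Point}.
\end{theorem}
\begin{proof}
For each unit $t$, put $\val(t)=0$ if $x(s_t)=0$, put $\val(t)=1$ if $x(s_t)=2$, and put $\val(t)=\bot$ otherwise.

Suppose the only arc entering $t'$ is a positive arc $t\to t'$. If $\val(t)=0$, then $\val(t')=0$ by Lemma \ref{lem:signal}(a). If $\val(t)=1$, then $\val(t')=1$ by parts (b) and (c). So a pure value passes along such an arc. This applies to every positive arc of the construction.

Let $g=(u,v,w)$ be a \textsc{nor} gate. If $\val(u)=\val(v)=0$, then $R_u^-$ and $R_v^-$ are unsaturated by (a). These are the only rows of which $s_g$ is a listener, so $\val(g)=1$ by (c), and hence $\val(w)=1$. If $\val(u)=1$ or $\val(v)=1$, then $\val(g)=0$ by (b), and hence $\val(w)=0$.

Let $g=(u,v,w)$ be a \textsc{purify} gate. A pure value of $u$ passes to $g$, and from there to $v$ and $w$. It remains to show that some output is always pure. Both $s_v$ and $s_w$ are listeners of $R_g^+$ and of no other row. By symmetry, assume that this row prefers $s_v$ to $s_w$. If $x(s_w)=0$, then $w$ is pure. If $x(s_w)>0$, then $R_g^+$ does not dominate $s_v$, and $\val(v)=1$ by (c).

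So the restriction of $\val$ to the nodes satisfies every gate.
\end{proof}

\begin{corollary}\label{cor:main}
\textsc{Band Dominating Point} and \textsc{Band Scarf} are PPAD-complete.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main}, Lemma \ref{lem:encode} and Corollary \ref{cor:member} give \textsc{Pure-Circuit} $\leq_P$ \textsc{Band Dominating Point} $\leq_P$ \textsc{Band Scarf} $\leq_P$ \textsc{End Of The Line}. Now apply Theorem \ref{thm:pc}.
\end{proof}

\section{University Dual Admission Problem}\label{sec:uda}

In University Dual Admission \cite{bcs} there are students, universities and programs, and each program belongs to one university. Students apply to programs and rank their applications. Universities and programs have capacities and rank their applicants. We only need instances in which a student applies to at most one program of each university.

Such an instance is a preference system. There is a row for each student (of capacity $1$), each university and each program. There is a column for each application, with ones in the rows of its student, its university and its program. A \emph{stable assignment} is a stable $b$-matching of this system.

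As observed in \cite{bcs}, the matrix is a network matrix. The tree has a central vertex, with an entering arc for each student and a leaving arc for each university. The arcs of the programs leave the head of the arc of their university.

\begin{framed}
\noindent\textsc{2-Dual Admission} : Given such an instance in which every university has capacity $2$ and every program has capacity $1$, find a stable assignment.
\end{framed}

We keep two features of Cs\'aji's reduction \cite{csaji26}. A node is represented by students who are either at home or away, and a program ranks its applicants against the order of its university. His gadgets produce all their output students in one large university. Ours use a chain of two-seat universities, each of which emits one output student and passes a pure input on intact.

\begin{theorem}\label{thm:uda}
\textsc{Pure-Circuit} $\leq_P$ \textsc{2-Dual Admission}.
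\end{theorem}
\begin{proof}
By adding \textsc{purify} gates, we may assume that each node is an input of at most one gate \cite[Section 2.4]{csaji26}. An \emph{inverter} is a gate with one or two inputs and one or two outputs, all distinct, that imposes three conditions:
\begin{itemize}
\item if all inputs are $0$, then all outputs are $1$;
\item if some input is $1$, then all outputs are $0$;
\item at most one output is $\bot$.
\end{itemize}
A \textsc{nor} gate is an inverter. A \textsc{purify} gate $(u,v,w)$ is enforced by an inverter from $u$ to a new node $u'$ and an inverter from $u'$ to $v$ and $w$. So we may assume that all gates are inverters. \\

\noindent\textbf{Construction} : Each node has two students. Consider a gate, and let $o_1,\dots,o_r$ be the students of its outputs, with the two students of a node listed consecutively. For each $i\in[r]$, create a university $U_i$, a program $P_i$ of $U_i$ and a helper student $h_i$. Both $o_i$ and $h_i$ have $P_i$ as their first choice. We call $P_i$ the \emph{home} of $o_i$.

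The \emph{visitors} of $U_i$ are the students of the gate's inputs and the helpers $h_1,\dots,h_{i-1}$. If the gate has two inputs, create one more university $U_0$, whose visitors are the four input students. A visitor of a university applies to a private program there, which has no other applicant. A student visits the universities of at most one gate. After her first choice, she ranks them in increasing order of index. The remaining rankings are
\[
P_i:\ h_i\succ o_i,\qquad\qquad U_i:\ o_i\succ(\text{the visitors, in any order})\succ h_i ,
\]
and $U_0$ ranks its visitors in any order. \\

\noindent\textbf{One university} : Fix a stable assignment. A student \emph{reaches} an application if she holds no application that she prefers to it. If she reaches it and does not hold it, then it is dominated by its program or by its university. If the program is private, it must be the university.

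Let $d_i$ be the number of visitors who reach their application at $U_i$. For $i\in[r]$, let $\beta_i=1$ if $o_i$ is at home, and $\beta_i=0$ otherwise. We make three observations.

First, $P_i$ is occupied. Otherwise the application of $o_i$, who is first at $U_i$, would be undominated. So $P_i$ holds $o_i$ if $\beta_i=1$ and $h_i$ if $\beta_i=0$, and one seat of $U_i$ is left for the visitors. If $d_i\geq1$, this seat is taken, since a visitor can be refused only by a saturated university. The visitors who reach $U_{i+1}$ are those refused by $U_i$, together with $h_i$ if she is not at $P_i$. Hence
\begin{equation}\label{eq:rec}
d_{i+1}=\max(d_i-1,0)+\beta_i\qquad(1\leq i<r).
\end{equation}

Second, if $d_i=0$ then $\beta_i=0$. Indeed, $U_i$ is then unsaturated and $h_i$ is first at $P_i$, so $h_i$ holds $P_i$.

Third, if $d_i\geq2$ then $\beta_i=1$. Indeed, $U_i$ then refuses a visitor whom it prefers to $h_i$, so $h_i$ is not at $U_i$. \\

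\noindent\textbf{One gate} : By induction along (\ref{eq:rec}), if $d_1=0$ then all $\beta_i$ are $0$, and if $d_1=2$ then all $\beta_i$ are $1$. Moreover, $\beta_i=0$ with $i<r$ implies $d_i\leq1$, then $d_{i+1}=0$, and then $\beta_{i+1}=0$. So in every case $\beta_1\geq\dots\geq\beta_r$.

Give a node the value $1$ if both its students are at home, $0$ if neither is, and $\bot$ otherwise. Let $d$ be the number of input students of the gate who are not at home. If there is one input, then $d_1=d$. If there are two, then $U_0$ admits $\min(d,2)$ students and $d_1=\max(d-2,0)$.

If all inputs are $0$, then $d_1=2$ and all outputs are $1$. If some input is $1$, then $d_1=0$ and all outputs are $0$. Since the sequence $\beta$ is monotone, at most one output is $\bot$. Thus every inverter is satisfied.
\end{proof}

\begin{corollary}\label{cor:two}
\textsc{2-Dual Admission} is PPAD-complete. Stable $b$-matching and \textsc{Scarf} are PPAD-complete for $0/1$ network matrices with at most three ones in each column and $b\in\{1,2\}^m$.
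\end{corollary}
\begin{proof}
Membership is as in Corollary \ref{cor:member}. Theorem \ref{thm:uda} gives hardness for the first two problems. For \textsc{Scarf}, apply Lemma \ref{lem:encode} to the same instances, noting that $[\,I\mid A\,]$ is again a network matrix. By Lemma \ref{lem:round}, a solution yields an integral dominating point. Every column lies in a student's row of capacity $1$, so this point is a $0/1$ vector, and hence a stable assignment.
\end{proof}

\section{Related Problems in PPAD}\label{sec:related}

\subsection{Stable $b$-Matchings on a Line}\label{sec:line}

A hypergraph is a \emph{subpath hypergraph} if its vertices can be placed on a line so that every hyperedge is an interval \cite{bcs}.

\begin{framed}
\noindent\textsc{Subpath Stable $b$-Matching} : Given a subpath hypergraph with capacities and preferences, find a stable $b$-matching.
\end{framed}

\begin{theorem}\label{thm:subpath}
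\textsc{Subpath Stable $b$-Matching} is PPAD-complete. This holds even if the hyperedges are exactly the intervals of length $N$ in $[2N-1]$ and the capacities are at most $N+1$.
\end{theorem}
\begin{proof}
Membership follows from Corollary \ref{cor:member}. For hardness, take an instance of \textsc{Band Dominating Point} on $T_n$. Let $K$ be its largest capacity plus one, and let $N=nK$. Split the columns of $T_N$ into $n$ consecutive groups of size $K$, with group $j$ standing for column $j$ of $T_n$.

The rows of $T_N$ that are unions of groups correspond to the rows of $T_n$. Give each the capacity of the corresponding row. Let it rank the groups as that row ranks the columns, in any order inside a group. Give all other rows capacity $N+1$ and any ranking. These rows are never saturated.

Given a stable $b$-matching, let $x_j$ be the number of chosen columns in group $j$. Then $x$ is feasible for $T_n$, so $x_j<K$ and group $j$ has an unchosen column. This column is dominated by a row that is a union of groups. The corresponding row of $T_n$ dominates $j$. So $x$ is a dominating point.
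\end{proof}

The same hardness follows for the larger class of arborescence hypergraphs, for which unit capacities are tractable \cite{cfhs}.

The instances of Theorem \ref{thm:subpath} are close to easy ones in three ways. If the proper suffix rows are deleted, the hyperedges are nested, and the laminar algorithm of \cite{bcs} applies. If the intervals have bounded length, another algorithm of \cite{bcs} applies. If the capacities on $T_N$ are bounded by a constant, the full row bounds the size of every $b$-matching, and enumeration takes polynomial time.

\subsection{Kernels in Perfect Graphs}

Cs\'aji \cite{csaji26} proved that finding a kernel in a clique-acyclic orientation of a perfect graph is PPAD-hard, even when no clique has four vertices. On these inputs every solution of \textsc{Perfect Kernel} is a kernel. Theorem \ref{thm:kernel} supplies the matching upper bound for all perfect graphs.

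\begin{corollary}
\textsc{Perfect Kernel} is PPAD-complete.
\end{corollary}

\section{Conclusion and Open Problems}

We have shown that \textsc{Scarf} is PPAD-complete on the fixed polytopes $\{x\geq0:T_nx\leq b^{(n)}\}$, so the rankings alone carry the whole difficulty of the problem. For network matrices, hardness begins at capacity two. The search problem behind the Boros--Gurvich theorem lies in PPAD for all perfect graphs. Some questions remain.
\begin{itemize}
\item Can a stable $b$-matching be found in polynomial time on arbitrary interval matrices when the capacities are bounded by a constant?
\item Does \textsc{Band Dominating Point} stay hard if every row takes its ranking from a constant number of master lists?
\item Students make up to five applications in Theorem \ref{thm:uda}, and at most two in \cite{csaji26}. Is \textsc{2-Dual Admission} hard with two applications per student?
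\end{itemize}

\end{document}
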